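\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tp}{\tilde\phi}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{defn}{Definition}

\title{Global Existence, Scattering and Collapse for the Vlasov-Hartree System with Singular Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Vlasov-Hartree system couples a classical gas of fermions to a condensate of bosons through a potential $V$. We solve its Cauchy problem, for data of any size and possibly discontinuous fermion densities, whenever $V$ is the sum of a finite measure and a smooth function. This includes all Riesz potentials $|x|^{-\alpha}$, $0<\alpha<3$, and the contact interaction $V=\delta$ used for ultracold mixtures. The solution persists as long as its kinetic energy stays bounded, so it is global if $V\geq0$. For repulsive contact and screened Coulomb interactions, and for repulsive Riesz interactions with $\alpha>3/2$, we prove that all localized solutions decay at the free rates and scatter. For attractive contact interactions and attractive Riesz interactions with $\alpha>2$, we show that a localized solution below an energy threshold either scatters or collapses in finite time.
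\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Vlasov-Hartree system}

Consider a mixture of fermions, with phase space density $f(t,x,v)\geq0$, and condensed bosons, with wavefunction $\phi(t,x)$, where $x,v\in\R^3$. We study the system
\begin{equation}\label{VH}
\begin{aligned}
&\p_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0, &&E=-\nabla V*n,\quad n=|\phi|^2,\\
&i\p_t\phi+\tfrac12\Delta\phi=(V*\rho+gn)\phi, &&\rho=\textstyle\int f\,dv.
\end{aligned}
\end{equation}
The potential $V$ describes the interaction between the species, and the constant $g\geq0$ is the repulsion between bosons. For $g=0$ this is the Vlasov-Hartree system, derived from many-body dynamics by C\'ardenas, Miller and Pavlovi\'c \cite{CMP}. For ultracold atoms one takes $V=\pm\delta$, and (\ref{VH}) becomes the coupled Vlasov and Gross-Pitaevskii equations of the physics literature \cite{MYS}. Attractive mixtures have been observed to collapse \cite{Mod}.

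We call $V$ \emph{admissible} if $V=\mu+W$, where $\mu$ is a finite signed measure, $W$ is smooth with all derivatives bounded, and both are real and even. Examples are the screened Coulomb potential $e^{-|x|}/|x|$ and the homogeneous potentials
$$V_\alpha=|x|^{-\alpha}\quad(0<\alpha<3),\qquad V_3=\delta.$$
The kinetic and total energies are
$$K=\frac12\iint|v|^2f\,dxdv+\frac12\int|\nabla\phi|^2dx,\qquad \cE=K+\int(V*\rho)n\,dx+\frac g2\int n^2dx.$$

Cavanagh \cite{Cav1} proved global well-posedness for large data when $V=\pm V_1$. In the repulsive case he obtained decay at rates well below the free ones, and noted that optimal decay for large data is also open for the Vlasov-Poisson and Hartree equations. He asked whether the system is well-posed for more singular potentials, whether short-range and screened potentials give stronger dispersion, and whether attraction causes blowup when $\alpha\geq2$. This paper addresses these three questions.

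\subsection{Main results}

\textbf{a. Global existence.} As in \cite{Cav1}, no derivatives of $f$ are assumed.

\begin{defn}
A pair $(f,\phi)$ is an \emph{$H^2$ solution} on $[0,T)$ if it solves (\ref{VH}) in the sense of distributions and, for every $T'<T$,
\begin{itemize}
\item $f\geq0$ is bounded, weakly continuous in time, and compactly supported in $[0,T']\times\R^6$;
\item $\phi\in L^\infty([0,T'];H^2)$.
\end{itemize}
It is \emph{strong} if also $\p_t\phi\in L^\infty([0,T'];H^1)$ for every $T'<T$. It is \emph{Lagrangian} if $f$ is transported by a measure preserving flow of solutions of $\dot X=\Xi$, $\dot\Xi=E(t,X)$.
\end{defn}

We assume that the initial data satisfy
\begin{equation}\label{data}
0\leq f_0\in L^\infty\text{ has compact support},\qquad \phi_0\in H^2,\qquad \tfrac12\Delta\phi_0-(\mu*\rho_0)\phi_0\in H^1.
\end{equation}

\begin{thm}[Global existence]\label{gwp}
Let $V$ be admissible and assume (\ref{data}). Then (\ref{VH}) has a unique maximal strong solution on an interval $[0,T_*)$. It is Lagrangian and conserves both masses and the energy. If $T_*<\infty$, then $\limsup_{t\to T_*}K(t)=\infty$. In particular, $T_*=\infty$ if $V\geq0$, and also if $V=-V_\alpha$ with $\alpha<2$.
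\end{thm}

\begin{remark}
The last condition in (\ref{data}) says that $\p_t\phi(0)\in H^1$. It holds for every $\phi_0\in H^3$ if $f_0$ is Lipschitz, or if $V=\pm V_\alpha$ with $\alpha\leq2$. For any bounded $f_0$ with compact support, for instance an indicator function, it holds for a dense set of $\phi_0\in H^2$.
\end{remark}

\textbf{b. Asymptotic behavior.} Let $Q(t)$ be the supremum of $|v|$ on the support of $f$ up to time $t$.

\begin{thm}[Optimal decay and scattering]\label{scat}
Let $V=V_\alpha$ with $3/2<\alpha\leq3$, or let $V=e^{-|x|}/|x|$, in which case we set $\alpha=3$. Assume (\ref{data}) and $|x|^2\phi_0\in L^2$. Then for all $t\geq0$,
$$\|\rho(t)\|_\infty\les\jb t^{-3},\qquad\|\phi(t)\|_\infty\les\jb t^{-3/2},\qquad Q(t)+\|\phi(t)\|_{H^2}\les1,$$
and $\int_0^\infty\jb t\|E(t)\|_\infty dt<\infty$. Moreover, there are $\phi_+\in H^2$ and $f_+$ equimeasurable with $f_0$ such that
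$$\|e^{-it\Delta/2}\phi(t)-\phi_+\|_2\les\jb t^{1-\alpha},\qquad \lim_{t\to\infty}\|f(t,x+tv,v)-f_+\|_{L^p_{x,v}}=0\quad(1\leq p<\infty).$$
\end{thm}

There is no smallness or symmetry assumption. The decay rates of $\rho$ and $\phi$ are those of free solutions, and they cannot be improved for any nonzero $f_0$, $\phi_0$.\\

\textbf{c. Attractive interactions.} Let $V=-V_\alpha$ with $2\leq\alpha\leq3$, and let $g=0$. Then $\cE=K-D$, where $D=\int(V_\alpha*\rho)n\,dx$. Given nonzero $f_0$ and $\phi_0$, let $C_*$ be the best constant in
\begin{equation}\label{GN}
D\leq C_*K^{\alpha/2}
\end{equation}
over all $f$ equimeasurable with $f_0$ and all $\phi$ with $\|\phi\|_2=\|\phi_0\|_2$. We will see that $C_*<\infty$. For $\alpha>2$, put
$$K_*=(\alpha C_*/2)^{-2/(\alpha-2)},\qquad\cE_*=(1-2/\alpha)K_*.$$

\begin{thm}[Scattering or collapse]\label{dich}
In this setting, assume (\ref{data}) and $|x|^2\phi_0\in L^2$.

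(i) Let $\alpha>2$ and $\cE<\cE_*$. If $K(0)<K_*$, then $T_*=\infty$ and all conclusions of Theorem \ref{scat} hold. Otherwise $T_*<\infty$ and $\limsup_{t\to T_*}K(t)=\infty$.

(ii) Let $\alpha=2$. The first alternative holds if $C_*<1$, and the second holds if $\cE<0$.
\end{thm}

\subsection{Background}

\textbf{The Vlasov-Hartree system.} For small data, Huang and Xie proved modified scattering for $0<\alpha\leq1$ and scattering for $1<\alpha<2$ \cite{HX1,HX2}. Cavanagh \cite{Cav2} treated small Coulomb data with no derivatives on $f_0$. These works all have $\alpha<2$, where $\nabla V$ is locally integrable. To our knowledge, Theorem \ref{gwp} is the first well-posedness result for a Riesz potential with $\alpha\geq2$ or for the contact interaction, and Theorem \ref{scat} is the first result giving optimal decay for large data.\\

\textbf{The Vlasov equation.} The Vlasov-Poisson system is globally well-posed \cite{Pf,Sch,LP}, and Wang \cite{Wang} recently proved that its velocity support is bounded in the repulsive case. For more singular self-interactions, see \cite{CJ,Kat}. With a contact self-interaction, the Vlasov equation is in general ill-posed in Sobolev spaces \cite{BN,HKN}. Theorem \ref{gwp} shows that this does not happen when the contact force is exerted by a condensate.\\

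\textbf{The Hartree equation.} Large data scattering in the weighted energy space is classical for $\alpha>4/3$ \cite{HT}. For the Coulomb potential, Xie \cite{Xie} recently obtained large data modified scattering with convergence in $L^2$. The threshold in Theorem \ref{dich} is modeled on those for the nonlinear Schr\"odinger equation \cite{Wei,HR}.

\subsection{Key contributions and ideas of the proof}

\textbf{The fermions are slow.} For $V=\delta$ the force is $-\nabla|\phi|^2$, while $\phi$ is driven by a potential $\rho$ which is at best bounded. So about two derivatives must be gained, and convolution with $V$ gives none. We gain them from a mismatch of time scales. At frequency $N$, the density $\rho$ oscillates in time at rate at most $NQ$, whereas free bosons oscillate at rate $N^2$. At high frequencies the response of $\phi$ to $\rho$ is therefore elliptic. We exploit this by normal forms in the sense of Shatah \cite{Sha}, using the moment equations to trade time derivatives for space derivatives.\\

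\textbf{Reduction to a Coulomb force.} Assume that $K$ is bounded. A first normal form bounds $\phi$ in $L^2_tL^\infty_x$ independently of $Q$ (Lemma \ref{LinfLem}). A second one, applied to $\p_t\phi$, gives for $V=\delta$
$$|E|\les h(t)+\|\phi(t)\|_\infty^2\,|x|^{-2}*\rho,\qquad\|h\|_{L^1_t}\les Q^{7/8},\qquad\|\phi\|^2_{L^\infty_{t,x}}\les Q^{7/6}$$
(Proposition \ref{field}). This is a Vlasov-Poisson force with a large time-dependent coefficient. A weighted version of the argument of Pfaffelmoser and Schaeffer \cite{Pf,Sch}, with a cutoff radius as in \cite{Pal}, then yields $Q\les1+Q^{8/9}$. A further normal form shows that $E$ is log-Lipschitz, and uniqueness follows along the lines of \cite{Loe}.\\

\textbf{Dispersion.} The pseudo-conformal transformation, used for scattering in \cite{TY,FOPW}, maps $[0,\infty)$ to a bounded interval and makes $V$ time-dependent. Our a priori estimates allow this. When $\alpha\geq2$, optimal decay therefore follows from a bound on the transformed energy. For $\alpha<2$ the transformed potential is unbounded in time, and we split it at the parabolic scale.

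\subsection{Future questions}

\textbf{The Coulomb potential.} We do not obtain optimal decay for $\alpha\leq3/2$. In particular, this paper does not settle the question for large data with $V=V_1$.\\

\textbf{Rougher bosons.} Condition (\ref{data}) asks more of $\phi_0$ than \cite{Cav1} does in the Coulomb case. It would be interesting to know whether $\phi_0\in H^2$ suffices for $V=\delta$.

\subsection{Notation and preliminaries}

We write $\|\cdot\|_p$ for the $L^p(\R^3)$ norm, $L^qL^p$ for $L^q_tL^p_x$, and $\cL=i\p_t+\frac12\Delta$. Let $G=(1-\frac12\Delta)^{-1}$. For $N\geq1$, $P_{\leq N}$ is a smooth cutoff to $|\xi|\leq2N$, and $P_{>N}=1-P_{\leq N}$. We set $P_1=P_{\leq1}$, $P_N=P_{\leq N}-P_{\leq N/2}$ for dyadic $N\geq2$, and $u_N=P_Nu$. Bernstein's inequality is used without comment.

On a time interval $I\ni t_0$, let $S=L^\infty L^2\cap L^2L^6$ and $\cN=L^1L^2+L^2L^{6/5}$. The endpoint Strichartz estimate \cite{KT} states that
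\begin{equation}\label{str}
\|u\|_S\les\|u(t_0)\|_2+\|\cL u\|_\cN.
\end{equation}
By interpolation and H\"older's inequality in time,
\begin{equation}\label{small}
\|u\|_{L^2L^{30/7}}\leq|I|^{1/10}\|u\|_S,\qquad\|u\|_{L^2L^5}\leq|I|^{1/20}\|u\|_S.
\end{equation}

We also use the DiPerna-Lions theorem \cite{DL} in the following form. If $E\in L^1([0,T];L^\infty\cap W^{1,1}_{loc})$, then a bounded, compactly supported weak solution of the Vlasov equation is determined by $f_0$, belongs to $C([0,T];L^p)$ for $p<\infty$, and stays equimeasurable with $f_0$.

\section{Basic estimates and conservation laws}

\subsection{Moments and energy}

For later use, we allow $\mu$, $W$ and $g$ to be absolutely continuous functions of time in this section and in Sections \ref{secfield} and \ref{secQ}. Put
$$j=\int vf\,dv,\quad\Theta=\int v\otimes v\,f\,dv,\quad U=\mu*\rho,\quad J=\mu*j,\quad A=\mu_t*\rho,\quad B=W*\rho+gn.$$
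Since $\rho_t+\dv j=0$ and $j_t+\dv\Theta=\rho E$, an $H^2$ solution satisfies
\begin{equation}\label{eqs}
\cL\phi=(U+B)\phi,\qquad U_t=-\dv J+A,\qquad J_t=-\dv(\mu*\Theta)+\mu*(\rho E)+\mu_t*j.
\end{equation}
In particular, $\psi:=\p_t\phi$ is locally bounded in time with values in $L^2$.

\begin{lem}\label{mom}
Let $\rho_k=\int|v|^kf\,dv$ for $k=0,1,2$. With constants depending on $\|f\|_{L^1\cap L^\infty}$,
$$\|\rho_k\|_{5/(3+k)}\les K^{(3+k)/5},\qquad\|\rho\|_{3/2}\les K^{1/2}.$$
If $K\les1$, and $f=0$ for $|v|>Q$ where $Q\geq1$, then $\|\rho_k\|_p\les1+Q^{3+k-5/p}$ for $1\leq p\leq\infty$.
\end{lem}
\begin{proof}
Optimizing $\rho_k\les R^{3+k}+R^{k-2}\rho_2$ in $R$ gives $\rho_k\les\rho_2^{(3+k)/5}$, which proves the first bound. The others follow by interpolation with the $L^1$ norm, or with $\|\rho_k\|_\infty\les Q^{3+k}$.
\end{proof}

\begin{lem}\label{energy}
An $H^2$ solution conserves $\iint f$ and $\int n$, and
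\begin{equation}\label{work}
K'+g\int nn_t=-\jb{\rho_t,V*n}-\jb{n_t,V*\rho},\qquad\cE'=\int(V_t*\rho)n+\frac{g'}2\int n^2.
\end{equation}
\end{lem}
\begin{proof}
Conservation of the masses is immediate. The fermionic kinetic energy has derivative $\int j\cdot E=-\jb{\rho_t,V*n}$. The bosonic one has derivative $-\operatorname{Re}\int\Delta\bar\phi\,\psi=-\int(V*\rho+gn)n_t$. These computations are justified because $\phi\in H^2$ and $\psi\in L^2$. The second identity follows from the first since $V$ is even.
\end{proof}

Our a priori estimates will be made on $[0,T)$, with $T\leq1$, under the hypothesis
\begin{equation}\label{H}\tag{H}
\begin{aligned}
&\sup_t\big(\|f\|_{L^1\cap L^\infty}+\|\phi\|_2+K+\|\mu\|+\|W\|_{C^1}+|g|\big)\\
&\qquad+\int_0^T\big(\|\mu_t\|+\|W_t\|_\infty+|g'|\big)dt+Q(0)+\|\psi(0)\|_2\leq M.
\end{aligned}
\end{equation}
Here $\|\mu\|$ is the total variation. Under (\ref{H}), the functions $U$, $J$ and $\mu*\Theta$ obey the bounds of Lemma \ref{mom} with $k=0,1,2$ respectively.

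\subsection{Strichartz estimates}

The first lemma uses the short time argument of \cite{BGT}.

\begin{lem}\label{loss}
If $|I|\leq1$, then $\sum_N\|u_N\|_{L^2L^\infty}^2\les\|u\|^2_{L^\infty H^1}+\|\cL u\|^2_{L^2L^2}$.
\end{lem}
\begin{proof}
Split $I$ into $N$ equal intervals. On each of them, apply (\ref{str}) from a time at which $\|u_N\|_2^2$ is at most its mean. Summing gives
$$\|u_N\|^2_{L^2L^\infty}\les N\|u_N\|_{L^2L^6}^2\les N^2|I|^{-1}\|u_N\|^2_{L^2L^2}+\|\cL u_N\|_{L^2L^2}^2.$$
Now sum over $N$.
\end{proof}

The second lemma needs only the information on the potential that the energy provides.

\begin{lem}\label{LinfLem}
Let $|I|\leq1$, $u\in L^\infty H^2$ and $F\in L^\infty L^2$. Suppose that $\cL u=Uu+F$ and $U_t=-\dv J+A$, where
$$\|U\|_{L^\infty(L^{3/2}\cap L^{5/3})}+\|J\|_{L^\infty L^{6/5}}+\|A\|_{L^1L^{5/3}}\leq M.$$
Then
$$\|u\|_{L^2L^\infty}\les_M b:=\|\nabla u\|_{L^\infty L^2}+\|\nabla F\|_{L^\infty(L^2+L^{6/5})}.$$
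\end{lem}
\begin{proof}
After subdividing $I$, we may assume that $|I|=\delta$ is small. Fix a large dyadic $N_0$ and set
$$Z=\sup_{N>N_0}N^{3/5}\|u_N\|_S<\infty,\qquad Y=\|u\|_{L^2L^\infty}\les N_0^{1/2}b+Z.$$
For $N>N_0$, let $\Gamma=P_N(Uu_{\leq N})$ and $w=u_N-2\Delta^{-1}\Gamma$. Then
$$\cL w=P_N(Uu_{>N}+F)-2i\Delta^{-1}\Gamma_t.$$
Using $U\in L^{3/2}$ and $u\in L^6$ for the first bound below, and $U\in L^{5/3}$ for the second,
$$\|\Delta^{-1}\Gamma\|_{L^\infty L^2}\les N^{-1}b,\qquad\|\Delta^{-1}\Gamma\|_{L^2L^6}\les N^{-7/10}Y.$$
Since $\frac35+\frac7{30}=\frac56$, (\ref{small}) gives $\|Uu_{>N}\|_{L^2L^{6/5}}\les\delta^{1/10}N^{-3/5}Z$. Also $\|P_NF\|_\cN\les N^{-1}b$.

It remains to estimate
$$\Gamma_t=P_N\big(-\dv(Ju_{\leq N})+J\cdot\nabla u_{\leq N}+Au_{\leq N}+U\p_tu_{\leq N}\big).$$
The first two terms are $O(NY)$ in $L^2L^{6/5}$, and the third is $O(N^{4/5}b)$ in $L^1L^2$. In the last term we substitute
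$$i\p_tu_{\leq N}=-\tfrac12\Delta(u_{\leq N}-u_{\leq N_0})-\tfrac12\Delta u_{\leq N_0}+P_{\leq N}(Uu)+P_{\leq N}F.$$
The first piece is $O(\delta^{1/10}N^{7/5}Z)$ in $L^2L^{30/7}$. The other three are $O(N_0^2b+N^{13/10}Y+Nb)$ in $L^2L^6$. Multiplication by $U$ maps both spaces to $L^2L^{6/5}$. Applying (\ref{str}) to $w$, we obtain
$$Z\les C(N_0)b+\delta^{1/10}Z+N_0^{-1/10}Y.$$
The last two terms are absorbed if $N_0$ is large and $\delta$ is small.
\end{proof}

Under (\ref{H}), the gradient of $(W*\rho)\phi$ is bounded in $L^2$ and that of $n\phi$ is bounded in $L^{6/5}$. So the lemma applies with $F=B\phi$, and gives
\begin{equation}\label{L2Linf}
\|\phi\|_{L^2([0,T);L^\infty)}\les_M1.
\end{equation}

\section{Global well-posedness}

\subsection{Bounds on the bosons in terms of the velocity support}\label{secfield}

\begin{prop}\label{field}
Let $(f,\phi)$ be an $H^2$ solution satisfying (\ref{H}). Let $T'<T$ and $Q\geq\max(1,Q(T'))$. Then on $[0,T']$, with constants depending only on $M$,
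\begin{equation}\label{Qpow}
\|\psi\|_{L^\infty L^2}+\|\phi\|_{L^\infty H^2}+\|\phi\|^2_{L^\infty L^\infty}\les Q^{7/6}.
\end{equation}
Moreover, with $a(t)=\|\phi(t)\|_\infty^2$, there are a function $h$ and a positive measure $\nu$ such that
\begin{equation}\label{Ebd}
|E(t,x)|\les h(t)+a(t)\iint\frac{\rho(t,y)}{|x-z-y|^2}\,dy\,d\nu(z),\qquad\|h\|_{L^1}\les Q^{7/8},\quad\|\nu\|\les1.
\end{equation}
\end{prop}
\begin{proof}
\textbf{a. The normal form.} Differentiating (\ref{eqs}) in time gives
\begin{equation}\label{psieq}
\cL\psi=U\psi+U_t\phi+(B\phi)_t,\qquad U_t\phi=-\dv(J\phi)+J\cdot\nabla\phi+A\phi.
\end{equation}
Let $\Lambda=-2\Delta^{-1}P_{>Q}\dv$. Uniformly in $Q$, the operator $\Lambda$ maps $L^p$ to $L^{3p/(3-p)}$ for $1<p<3$, and $\Lambda\dv$ is bounded on $L^p$ for $1<p<\infty$. By Young's inequality, $\|\Lambda\|_{L^1\to L^{6/5}}\les Q^{-1/2}$. Set $\psi_1=\Lambda(J\phi)$ and $\psi_0=\psi-\psi_1$. Lemma \ref{mom} gives
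\begin{equation}\label{psi1}
\|\psi_1\|_2\les\|J\|_{3/2}\|\phi\|_6\les Q^{2/3},\qquad\|\psi_1\|_{10/3}\les\|J\|_{30/19}\|\phi\|_\infty\les Q^{5/6}\|\phi\|_\infty.
\end{equation}
The equation for $\psi_0$ is
\begin{equation}\label{psi0}
\cL\psi_0=U\psi-P_{\leq Q}\dv(J\phi)+J\cdot\nabla\phi+A\phi+(B\phi)_t-i\Lambda(J\phi)_t,
\end{equation}
where, by (\ref{eqs}),
\begin{equation}\label{Jt}
(J\phi)_t=-\dv((\mu*\Theta)\phi)+(\mu*\Theta)\nabla\phi+(\mu*(\rho E))\phi+J\psi+(\mu_t*j)\phi.
\end{equation}
For an $H^2$ solution, the right side of (\ref{psi0}) belongs to $L^1L^2$. Hence, on any interval $I=[t_0,t_0+\delta]\subset[0,T']$, the quantity
$$\Psi=\|\psi_0\|_{S(I)}+Q^{7/6}$$
is finite. We estimate it below, using (\ref{L2Linf}) throughout.\\

\textbf{b. Elliptic estimates.} Write the equation for $\phi$ as
\begin{equation}\label{ell}
\phi=\phi^\sharp-G(U\phi),\qquad\phi^\sharp=G(\phi+i\psi-B\phi).
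\end{equation}
We use the energy for frequencies below $N$ and (\ref{ell}) for those above $N$. As $U\in L^{5/3}$ and $B\phi\in L^2$ with bounded norms,
$$\|\phi\|_\infty\les N^{1/2}+N^{-1/2}(1+\|\psi\|_2)+N^{-1/5}\|\phi\|_\infty.$$
Choosing $N=C(1+\|\psi\|_2)$ with $C$ large gives
\begin{equation}\label{sup}
\|\phi\|^2_\infty\les1+\|\psi\|_2\les\Psi.
\end{equation}
Next, $\phi^\sharp=\phi+G(U\phi)$ is bounded in $H^1$, because $U\phi$ is bounded in $L^{6/5}$. Also $\|\phi-B\phi\|_6\les\Psi$ by (\ref{sup}). The same frequency splitting gives
$$\|\nabla\phi^\sharp\|_\infty\les N^{3/2}+N^{-1/2}(\|\psi_0\|_6+\Psi)+\|\psi_1\|_{10/3}.$$
We take $N=\Psi^{1/2}$ and use (\ref{psi1}) to get
\begin{equation}\label{sharp}
\|\nabla\phi^\sharp\|_{L^2L^\infty}\les\Psi^{3/4}.
\end{equation}
Finally, $|\nabla G(U\phi)|\les\|\phi\|_\infty\,|x|^{-2}*|U|$. For any function $u$,
\begin{equation}\label{coul}
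\big\||x|^{-2}*u\big\|_6\les\|u\|_2,\qquad\big\||x|^{-2}*u\big\|_\infty\les\|u\|_{5/3}^{5/9}\|u\|_\infty^{4/9}.
\end{equation}
Therefore
\begin{equation}\label{grad}
\|\nabla G(U\phi)\|_{L^2L^6}\les Q^{1/2},\qquad\|\nabla\phi\|_{L^2L^\infty}\les\Psi^{3/4}+Q^{4/3}.
\end{equation}

\textbf{c. The source terms.} We bound each term of (\ref{psi0}) in $\cN$. By (\ref{small}), Lemma \ref{mom} and the preceding estimates,
\begin{align*}
\|U\psi_0\|_{L^2L^{6/5}}&\les\delta^{1/10}\Psi,\\
\|U\psi_1\|_{L^2L^{6/5}}&\les\|U\|_{L^\infty L^{15/8}}\|\psi_1\|_{L^2L^{10/3}}\les Q^{1/3}Q^{5/6},\\
\|P_{\leq Q}\dv(J\phi)\|_{L^2L^{6/5}}&\les Q\|J\|_{L^\infty L^{6/5}}\les Q,\\
\|J\cdot\nabla\phi\|_{L^2L^{6/5}}&\les\|J\|_{L^\infty L^{6/5}}\Psi^{3/4}+\|J\|_{L^\infty L^{3/2}}Q^{1/2}\les\Psi^{3/4}+Q^{7/6},\\
\|A\phi\|_{L^1L^2}&\les\|\rho\|_{L^\infty L^2}\Psi^{1/2}\les Q^{1/2}\Psi^{1/2}.
\end{align*}
The function $(B\phi)_t$ is the sum of $(W_t*\rho-\nabla W*j+g'n)\phi$, which is $O(1)$ in $L^1L^2$, and of terms bounded pointwise by $C(1+n)|\psi|$. Since $n$ is bounded in $L^3$, these are $O(\delta^{1/2}\Psi)$ in $\cN$.

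We turn to (\ref{Jt}). After applying $\Lambda$, its first term is $O(\|\Theta\|_{L^\infty L^{6/5}})=O(Q^{5/6})$ in $L^2L^{6/5}$. Its last term is $O(Q^{2/3})$ in $L^1L^2$, as in (\ref{psi1}). The three middle terms are estimated in $L^1$. We have
$$\|\rho E\|_{6/5}\les\|\rho\|_{3/2}\|\nabla n\|_6+1\les\|\nabla\phi\|_\infty+1.$$
So the sum of their $L^1$ norms is at most a constant times
$$1+\|\nabla\phi\|_\infty+\|J\|_{5/4}\|\psi_0\|_5+\|J\|_{10/7}\|\psi_1\|_{10/3}.$$
In $L^2_t$ this is $O(\Psi^{3/4}+Q^{4/3}+\delta^{1/20}\Psi)$. The operator $\Lambda$ maps these terms to $L^2L^{6/5}$ and gains a factor $Q^{-1/2}$.

Altogether, (\ref{str}) gives
$$\Psi\les\|\psi_0(t_0)\|_2+Q^{7/6}+\delta^{1/20}\Psi+\Psi^{3/4}+Q^{1/2}\Psi^{1/2}.$$
For $\delta$ small depending on $M$, we deduce $\Psi\les\|\psi_0(t_0)\|_2+Q^{7/6}$. Iterating a bounded number of times gives $\Psi\les Q^{7/6}$ on all of $[0,T']$.\\

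\textbf{d. Conclusion.} Estimate (\ref{Qpow}) follows from (\ref{psi1}), (\ref{sup}) and the equation for $\phi$. The measure $\bar\mu=|\mu(0)|+\int_0^T|\mu_t|dt$ dominates every $|\mu(t)|$, so
$$|E|\les1+\|\phi\|_\infty\,\bar\mu*|\nabla\phi|.$$
By (\ref{ell}), we obtain (\ref{Ebd}) with $\nu=\bar\mu*\bar\mu$ and $h=1+\|\phi\|_\infty\|\nabla\phi^\sharp\|_\infty$. The bound on $h$ follows from (\ref{L2Linf}) and (\ref{sharp}).
\end{proof}

\subsection{Bounds on the velocity support}\label{secQ}

\begin{prop}\label{Qbd}
A Lagrangian $H^2$ solution satisfying (\ref{H}) obeys
$$\sup_{t<T}\big(Q(t)+\|\phi(t)\|_{H^2}+\|\psi(t)\|_2\big)+\|E\|_{L^1([0,T);L^\infty)}\les_M1.$$
\end{prop}
\begin{proof}
Fix $T'<T$ and let $Q=Q(T')$, which we may assume to be large. Put $R=Q^{2/3}$ and $\delta=cR^{-1/3}$, with $c$ small. By (\ref{L2Linf}) and (\ref{Ebd}), we can split $[0,T']$ into $O(1/\delta)$ intervals $I$ such that
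$$\int_I(a+Q^{-7/8}h)\,dt\leq\delta.$$
We claim that on each $I$, every characteristic in the support of $f$ satisfies
\begin{equation}\label{imp}
\int_I|E(t,X(t))|\,dt\leq R.
\end{equation}
Note that $E\in L^1L^\infty$, by (\ref{Ebd}) and (\ref{coul}). By a continuity argument, it therefore suffices to assume (\ref{imp}) on an initial part $I'=[t_0,t_1]$ of $I$ and to improve it there by a factor of two.

Fix a characteristic $X_*$ in the support, with velocity $v_*$ at time $t_0$, and fix $z\in\R^3$. Let $X$ be the characteristic through $(y,v)$ at time $t_0$, and put $Y=X_*-z-X$ and $w=v_*-v$. Since the flow preserves measure, the second term in (\ref{Ebd}) leads to
$$\iint f(t_0,y,v)\int_{I'}\frac{a(t)}{|Y(t)|^2}\,dt\,dydv.$$
Let $r=R|v|^{-2}|w|^{-1}$. We split the integral into three parts.

\emph{(i) The part where $\min(|v|,|w|)\leq4R$.} During $I'$, these particles have velocities in two balls of radius $5R$. Their spatial density is thus $O(R^3)$, and it is at most $\rho$. By (\ref{coul}), they contribute $O(\delta R^{4/3})$.

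\emph{(ii) The part where $\min(|v|,|w|)>4R$ and $|Y|\leq r$.} We change variables to the position and the velocity $v'$ at time $t$. Then $|v'|\sim|v|$ and $|v'-v_*|\sim|w|$, and both numbers lie in $[3R,2Q]$. Integrating first in position, we find a contribution at most
$$C\delta\int_{3R\leq|v'|,|v'-v_*|\leq2Q}\frac{R\,dv'}{|v'|^2|v'-v_*|}\les\delta R\log Q.$$

\emph{(iii) The part where $\min(|v|,|w|)>4R$ and $|Y|>r$.} Here $|\dot Y-w|\leq2R\leq|w|/2$. So the component of $Y$ along $w$ increases at rate at least $|w|/2$, and
$$\int_{I'}\frac{\mathbf 1_{|Y|>r}}{|Y|^2}\,dt\leq\frac2{|w|}\int_\R\min(r^{-2},\xi^{-2})\,d\xi=\frac{8|v|^2}R.$$
Since $a\les Q^{7/6}$ and $K\leq M$, this part contributes $O(Q^{7/6}/R)=O(Q^{1/2})$.

These bounds are uniform in $z$. As $R^{4/3}=Q^{8/9}$, we conclude that
$$\int_{I'}|E(t,X_*(t))|\,dt\les\delta\big(Q^{7/8}+R^{4/3}+R\log Q\big)+Q^{1/2}\les cR+Q^{1/2}.$$
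The left side is at most $R/2$ if $c$ is small and $Q$ is large, which proves (\ref{imp}). Summing over the intervals gives
$$Q\leq Q(0)+CR/\delta\leq M+C'Q^{8/9}.$$
Hence $Q\les_M1$. The remaining bounds follow from Proposition \ref{field} and (\ref{coul}).
\end{proof}

\subsection{Regularity of the force}

For the rest of Section 3, $V$ and $g$ do not depend on time. In this subsection and the next, we consider strong solutions that satisfy (\ref{H}) and have velocity support bounded by $Q$. Constants may depend on $M$, $Q$ and $V$.

By (\ref{Qpow}), $\phi$ is bounded in $H^2$ and $\psi$ is bounded in $L^2$. Every velocity moment of $f$ is bounded in $L^1\cap L^\infty$, and $E$ is bounded in $H^1+W^{1,\infty}$. Define
$$\beta(t)=1+\sup_N\|\psi_N(t)\|_\infty.$$
The function $(U+B)\phi$ is bounded, and by (\ref{psieq}), $\cL\psi+\dv(J\phi)$ is bounded in $L^2$. Hence
\begin{equation}\label{coef}
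N^2\|\phi_N\|_\infty+N^{-1}\|\psi_{\leq N}\|_\infty+N^{-2}\|\p_t\psi_{\leq N}\|_\infty\les\beta,\qquad\|\psi_{\leq N}\|_\infty\les N^{3/2}.
\end{equation}
Also, $\psi_1$ is bounded in $H^1\cap L^\infty$, and the right side of (\ref{psi0}) is bounded in $L^2$. Applying Lemma \ref{loss} to $\psi_0$, we get on any interval $I$
\begin{equation}\label{beta}
\|\beta\|_{L^2(I)}\les1+\|\psi\|_{L^\infty(I;H^1)}.
\end{equation}

The next lemma gains two derivatives from a source for which each time derivative costs only one space derivative. In it, $U$ and $\phi$ may come from different solutions.

\begin{lem}\label{slow}
Let $u\in L^\infty(I;H^1)$ solve $(\cL-U)u=\zeta\phi+F$ on $I=[t_0,t_1]$. Put $m=\sup_I(\|\zeta\|_{H^{-1}}+\|\zeta_t\|_{H^{-2}})$. Then
$$\|u\|_{L^\infty H^1}\les\|u(t_0)\|_{H^1}+m+\int_I\big(m\beta+\|\zeta_{tt}\|_{H^{-3}}+\|F\|_{H^1}\big)dt.$$
\end{lem}
\begin{proof}
We use Bony's decomposition
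$$\zeta\phi=\Pi+\Pi',\qquad\Pi=\sum_{N\geq16}\phi_{\leq N/16}\,\zeta_N,\qquad\Pi'=\sum_N\phi_N\,\zeta_{\leq8N}.$$
The terms of $\Pi$ have frequencies $|\xi|\sim N$, and those of $\Pi'$ have frequencies $|\xi|\les N$. So (\ref{coef}) gives
\begin{gather*}
\|\Pi\|_{H^{-1}}+\|\Pi_t\|_{H^{-3}}\les m,\qquad\|\Pi'\|_{H^1}+\|\Pi_t\|_{H^{-2}}\les m\beta,\\
\|\Pi_{tt}\|_{H^{-3}}\les m\beta+\|\zeta_{tt}\|_{H^{-3}}.
\end{gather*}
The function $u_1=u+G\Pi$ solves
$$(\cL-U)u_1=\Pi'+F+Y,\qquad Y=iG\Pi_t+(1-U)G\Pi.$$
Multiplication by $U_t=-\dv J$ maps $H^1$ to $H^{-1}$, because $J$ is bounded. Therefore
$$\|Y\|_{H^{-1}}\les m,\qquad\|Y_t\|_{H^{-1}}\les m\beta+\|\zeta_{tt}\|_{H^{-3}}.$$
Let $\lambda=1+\|U\|_{L^\infty L^\infty}$ and $H(t)=\lambda-\frac12\Delta+U$. This is an isomorphism $H^1\to H^{-1}$, and it is Lipschitz in $t$. The function $u_2=u_1+H^{-1}Y$ solves
$$(\cL-U)u_2=\Pi'+F+\lambda H^{-1}Y+iH^{-1}(Y_t-U_tH^{-1}Y).$$
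The $L^1H^1$ norm of the right side is controlled by the integral in the statement.

It remains to see that the propagator of $\cL-U$ is bounded on $H^1$. If $(\cL-U)w=0$, then
$$\frac d{dt}\jb{Hw,w}=\int J\cdot\nabla|w|^2\les\jb{Hw,w}.$$
To justify this, mollify $U$ and $J$ in space. The resulting $H^1$ bound is uniform, and the propagators converge strongly in $L^2$.
\end{proof}

\begin{prop}\label{reg}
We have $\|\psi\|_{L^\infty H^1}+\|\beta\|_{L^2}\les1+\|\psi(0)\|_{H^1}$. Moreover,
\begin{equation}\label{loglip}
|E(t,x)-E(t,y)|\les\beta(t)\,\omega(|x-y|),\qquad\omega(r)=r\log(e+1/r).
\end{equation}
In particular, every strong solution is Lagrangian.
\end{prop}
\begin{proof}
Apply Lemma \ref{slow} to (\ref{psieq}), with $u=\psi$, $\zeta=-\dv J$ and $F=(B\phi)_t$. Then $m\les1$ by (\ref{eqs}), and $\|F\|_{H^1}\les1+\|\psi\|_{H^1}$. Let $\Theta_3$ be the tensor of third moments of $f$. We have $j_{tt}=-\dv\Theta_t+(\rho E)_t$, where
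$$\Theta_t=-\dv\Theta_3+j\otimes E+E\otimes j,\qquad(\rho E)_t=-\dv(j\otimes E)+j\cdot\nabla E+\rho E_t.$$
Since $\|E_t\|_{L^2+L^\infty}\les\|\psi\|_{H^1}$, it follows that $\|\zeta_{tt}\|_{H^{-3}}\les1+\|\psi\|_{H^1}$. On $I=[t_0,t_0+\delta]$, the lemma and (\ref{beta}) now give
$$\|\psi\|_{L^\infty H^1}\les1+\|\psi(t_0)\|_{H^1}+\delta^{1/2}\|\psi\|_{L^\infty H^1}.$$
The first claim follows by taking $\delta$ small and iterating.

By (\ref{coef}), $\phi$ has norm $O(\beta)$ in the Zygmund space $B^2_{\infty,\infty}$. As $\phi$ is bounded, the same holds for $n$. Thus $\|E\|_{B^1_{\infty,\infty}}\les\beta$, which implies (\ref{loglip}). The characteristics therefore form a measure preserving flow, and this flow transports $f$ by the DiPerna-Lions theorem.
\end{proof}

\subsection{Uniqueness}

Let $(f_k,\phi_k)$, $k=1,2$, be strong solutions with the same data, and let $(X_k,\Xi_k)$ be their flows. Let $\beta$ be the sum of the corresponding two functions. Put $u=\phi_1-\phi_2$ and
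$$d(t)^2=\sup_{\tau\leq t}\iint f_0\big(|X_1-X_2|^2+|\Xi_1-\Xi_2|^2\big)(\tau)\,dxdv.$$
Recall the inequality $|\eta(x)-\eta(y)|\les|x-y|(\mathcal M\nabla\eta(x)+\mathcal M\nabla\eta(y))$, where $\mathcal M$ is the Hardy-Littlewood maximal function. Both spatial densities and both velocity supports are bounded. Testing against $\eta\in H^1$, we therefore find that for every polynomial $p$,
\begin{equation}\label{Hm1}
\Big\|\int p(v)(f_1-f_2)\,dv\Big\|_{H^{-1}}\les d.
\end{equation}
Also $\|W*(\rho_1-\rho_2)\|_{W^{1,\infty}}\les d$ and $\|E_1-E_2\|_{L^2+L^\infty}\les\|u\|_{H^1}$.

The difference solves $(\cL-U_1)u=\zeta\phi_2+F$, with $\zeta=\mu*(\rho_1-\rho_2)$ and $F=B_1\phi_1-B_2\phi_2$. We have $\zeta_t=-\dv\mu*(j_1-j_2)$ and
$$\zeta_{tt}=\dv\dv\mu*(\Theta_1-\Theta_2)-\dv\mu*\big(\rho_1(E_1-E_2)+(\rho_1-\rho_2)E_2\big).$$
Multiplication by $E_2$ maps $H^{-1}$ to $H^{-2}$. So (\ref{Hm1}) gives $m\les d(t)$ on $[0,t]$, and
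$$\|\zeta_{tt}\|_{H^{-3}}+\|F\|_{H^1}\les d+\|u\|_{H^1}.$$
Lemma \ref{slow} and Gronwall's inequality imply $\|u(t)\|_{H^1}\les d(t)$.

The function $\omega$ is increasing and concave. Using the characteristic equations, (\ref{loglip}) and Jensen's inequality, we obtain
$$d(t)^2\les\int_0^t\big(\beta\,\omega(d^2)+d\,\|u\|_{H^1}\big)d\tau\les\int_0^t\beta\,\omega(d^2)\,d\tau.$$
By Osgood's lemma $d=0$, and so the solutions coincide.

\subsection{Proof of Theorem \ref{gwp}}

\textbf{a. The regularized system.} Replace $\mu$ by an even mollification $\mu^\eps$, and keep $f_0$. With $\lambda=1+\|\mu\|\|\rho_0\|_\infty$, set
$$\phi_0^\eps=(\lambda-\tfrac12\Delta+\mu^\eps*\rho_0)^{-1}(\lambda-\tfrac12\Delta+\mu*\rho_0)\phi_0.$$
By (\ref{data}), $\phi_0^\eps\in H^3$, $\phi^\eps_0\to\phi_0$ in $H^2$, and $\p_t\phi^\eps(0)$ is bounded in $H^1$. The potential is now smooth. Picard iteration therefore gives a Lagrangian strong solution with $\phi^\eps\in C_tH^3$, which continues as long as $\|\phi^\eps\|_{L^2L^\infty}$ is finite.

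Let $T_\eps\leq1$ be the largest time up to which this solution exists and has $K^\eps\leq K(0)+1$. On $[0,T_\eps)$, hypothesis (\ref{H}) holds uniformly in $\eps$. Propositions \ref{Qbd} and \ref{reg} bound $Q^\eps$, $\|\phi^\eps\|_{H^2}$ and $\|\p_t\phi^\eps\|_{H^1}$ uniformly. In particular, the solution continues past $T_\eps$, and $|dK^\eps/dt|\les1$ by (\ref{work}). Hence $T_\eps\geq T_0>0$ for small $\eps$. The time $T_0$ depends only on $V$, $g$ and an upper bound for
\begin{equation}\label{norms}
\|f_0\|_{L^1\cap L^\infty}+Q(0)+\|\phi_0\|_{H^2}+\|\psi(0)\|_{H^1}.
\end{equation}

\textbf{b. Passing to the limit.} The bosonic mass outside a ball of radius $R$ is small uniformly in $\eps$, since its smoothed version has time derivative $O(1/R)$. By the Arzel\`a-Ascoli theorem, a subsequence satisfies $\phi^\eps\to\phi$ in $C([0,T_0];H^1)$. Then $E^\eps\to E$ in $L^\infty(L^{3/2}+L^\infty)$. We may also assume that $f^\eps\to f$ weakly-$*$ in $L^\infty$. The supports of the $f^\eps$ are uniformly bounded, so both equations pass to the limit. The limit is a strong solution, and the conservation laws hold by Lemma \ref{energy}.\\

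\textbf{c. Continuation.} Suppose that $T_*<\infty$ and that $K$ is bounded on $[0,T_*)$. By Propositions \ref{Qbd} and \ref{reg}, the norms in (\ref{norms}), evaluated at time $t$, stay bounded as $t\to T_*$. The solution then extends past $T_*$, a contradiction.

If $V\geq0$, then $K\leq\cE$. If $V=-V_\alpha$ with $\alpha<2$, Hardy's inequality gives $\|V_\alpha*n\|_\infty\les K^{\alpha/2}$. So $K\leq\cE+CK^{\alpha/2}$, and $K$ is again bounded. \qed

\section{Dispersive behavior}

\subsection{The pseudo-conformal transformation}

Assume now that $|x|^2\phi_0\in L^2$. For $w=\jb x^2/(1+\eps\jb x^2)$, integration by parts gives
\begin{equation}\label{weight}
\frac d{dt}\|w\phi\|_2\les\|w^{1/2}\nabla\phi\|_2\les\|w\phi\|_2^{1/2}\|\phi\|_{H^2}^{1/2}.
\end{equation}
Letting $\eps\to0$, we see that $\jb x^2\phi$ and $\jb x\nabla\phi$ remain in $L^2$.

Put $s=(1+t)^{-1}$ and $\sigma=1-s\in[0,1)$. Define $(\tilde f,\tp)$ by
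\begin{equation}\label{pc}
f(t,x,v)=\tilde f(\sigma,sx,v/s-x),\qquad\phi(t,x)=s^{3/2}e^{is|x|^2/2}\,\tp(\sigma,sx).
\end{equation}
A direct computation shows that $(\tilde f,\tp)$ is a Lagrangian $H^2$ solution of (\ref{VH}) in the time variable $\sigma$, with
$$\tilde V(\sigma,q)=s^{-2}V(q/s),\qquad\tilde g=sg.$$
In particular, $\tilde V=s^{\alpha-2}V$ when $V=\pm V_\alpha$. Tildes will denote the quantities of the transformed solution, and primes will denote $\sigma$ derivatives. Note that
\begin{equation}\label{conv}
\rho(t,x)=s^3\tilde\rho(\sigma,sx),\qquad E(t,x)=s^3\tilde E(\sigma,sx),\qquad d\sigma=s^2dt.
\end{equation}
Throughout, $\kappa=\max(2-\alpha,0)<1/2$.

\subsection{Bounds on the transformed solution}

\begin{lem}\label{Kt}
Under the hypotheses of Theorem \ref{scat}, $\tilde K$ is bounded on $[0,1)$.
\end{lem}
\begin{proof}
All terms of $\tilde\cE$ are nonnegative, and $\tilde g$ is nonincreasing. If $V=V_\alpha$ with $\alpha\geq2$, then $\tilde V$ is nonincreasing too, and so is $\tilde\cE$ by (\ref{work}).

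For the screened potential, $\tilde V'=s^{-1}(1-|q|/s)\tilde V\leq\tilde V/s$. First, this gives $\tilde\cE'\leq\tilde\cE/s$, so that $\tilde K\les s^{-1}$. Second, $\|\tilde V\|_1\les s$, so Lemma \ref{mom} gives
$$\tilde\cE'\les\|\tilde\rho\|_{3/2}\|\tilde n\|_3\les\tilde K^{3/2}\les s^{-1/2}\tilde\cE.$$
Gronwall's inequality completes this case.

Finally, let $3/2<\alpha<2$. Then $\tilde\cE'\leq\kappa\tilde\cE/s$, so $\tilde K\les s^{-\kappa}$. Let $\chi$ be a smooth radial cutoff equal to one near the origin, with $0\leq\chi\leq1$. Split $\tilde V=V^\flat+V^\sharp$, where $V^\flat=\chi(q/\sqrt s)\tilde V$. Then
\begin{equation}\label{split}
\begin{gathered}
s^{-1}\|V^\flat\|_1+\|\p_\sigma V^\flat\|_1+s^{-1/2}\|\nabla V^\flat\|_1\les s^{-(1+\kappa)/2},\\
\|V^\sharp\|_3+\|\nabla V^\sharp\|_{3/2}\les s^{-(1+\kappa)/2}.
\end{gathered}
\end{equation}
Let $\mathcal H=\tilde\cE-\int(V^\sharp*\tilde\rho)\tilde n\geq\tilde K$, and let $\mathcal J=\operatorname{Im}(\bar\tp\nabla\tp)$, so that $\tilde n'=-\dv\mathcal J$. By (\ref{work}),
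$$\mathcal H'\leq\int(\p_\sigma V^\flat*\tilde\rho)\tilde n-\int\tilde\jmath\cdot\nabla V^\sharp*\tilde n-\int\mathcal J\cdot\nabla V^\sharp*\tilde\rho.$$
We have $\|\tilde\rho\|_{3/2}+\|\tilde\jmath\|_1\les\tilde K^{1/2}$ and $\|\tilde n\|_3+\|\mathcal J\|_{3/2}\les\tilde K$. Young's inequality and (\ref{split}) thus give
$$\mathcal H'\les s^{-(1+\kappa)/2}\tilde K^{3/2}\les s^{-1/2-\kappa}\,\mathcal H.$$
The coefficient is integrable because $\kappa<1/2$.
\end{proof}

\begin{prop}\label{tilde}
Let $V$ be one of the potentials of Theorems \ref{scat} and \ref{dich}. Suppose that $T_*=\infty$ and that $\tilde K$ is bounded. Then on $[0,1)$,
$$\tilde Q+\|\tp\|_\infty\les1,\qquad\|\tp\|_{H^2}\les s^{-\kappa},\qquad\tilde E\in L^1L^\infty.$$
\end{prop}
\begin{proof}
If $V=\pm V_\alpha$ with $\alpha\geq2$, the factor $s^{\alpha-2}$ is bounded and monotone. For the screened potential, $\|\tilde V\|_1+\|\tilde V'\|_1\les1$. In both cases the transformed solution satisfies (\ref{H}) with $T=1$, and Proposition \ref{Qbd} gives the result. It remains to treat $3/2<\alpha<2$.\\

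\textbf{a. The velocity support.} Consider the time interval $I$ on which $s_0/2\leq s\leq s_0$, and let $\sigma_0=1-s_0$. Split $\tilde V$ as above, with the cutoff frozen at $s=s_0$. Then (\ref{split}) still holds on $I$. We apply Lemma \ref{LinfLem} to
$$u(\tau,y)=\tp(\sigma_0+s_0\tau,\sqrt{s_0}\,y),\qquad0\leq\tau\leq\tfrac12.$$
In these variables, we take
\begin{gather*}
U=s_0V^\flat*\tilde\rho,\qquad J=s_0^{3/2}V^\flat*\tilde\jmath,\qquad A=s_0^2\,\p_\sigma V^\flat*\tilde\rho,\\
F=s_0(V^\sharp*\tilde\rho+\tilde g\tilde n)\tp,
\end{gather*}
all evaluated at $q=\sqrt{s_0}\,y$. The rescaling multiplies $L^p$ norms by $s_0^{-3/(2p)}$. By (\ref{split}) and Lemma \ref{mom}, the required norms of $U$, $J$ and $A$ are $O(s_0^{(1-\kappa)/2})$. Also,
$$\|V^\sharp*\tilde\rho\|_\infty+\|\nabla V^\sharp*\tilde\rho\|_3\les s_0^{-(1+\kappa)/2},\qquad\|\nabla(\tilde n\tp)\|_{6/5}\les1,$$
so $b\les s_0^{-1/4}$. The lemma gives $\int_I\|\tp\|_\infty^2d\sigma\les s_0^{1/2}$. Therefore
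$$\int_I\|\tilde E\|_\infty d\sigma\leq\int_I\big(\|\nabla V^\flat\|_1\|\tp\|_\infty^2+\|\nabla V^\sharp\|_{3/2}\|\tilde n\|_3\big)d\sigma\les s_0^{(1-\kappa)/2}.$$
Summing over dyadic $s_0$, we find that $\tp\in L^2L^\infty$ and $\tilde E\in L^1L^\infty$. In particular, $\tilde Q\les1$.\\

\textbf{b. The bosons.} Now $\tilde\rho$ and $\tilde\jmath$ are bounded in $L^1\cap L^\infty$. Since $\alpha<2$, it follows that
$$\|\tilde V*\tilde\rho\|_{W^{1,\infty}}\les s^{-\kappa},\qquad\|(\tilde V*\tilde\rho)'\|_\infty\les s^{-1-\kappa}.$$
Differentiating the equation for $\tp$ in $\sigma$, we obtain
$$\frac d{d\sigma}\|\tp'\|_2\les s^{-1-\kappa}+\|\tp\|_\infty^2\|\tp'\|_2.$$
Thus $\|\tp'\|_2\les s^{-\kappa}$, and $\|\tp\|_{H^2}\les s^{-\kappa}$ by the equation. In particular, $\|\tp_N\|_2\les N^{\kappa-2}$ for $s\geq1/N$. For $s<1/N$, we use Duhamel's formula from $s=1/N$ together with
$$\|P_N\cL\tp\|_2\les N^{-1}\big(s^{-\kappa}+s\|\tp\|_\infty^2\big).$$
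This gives the same bound. Hence $\|\tp\|_\infty\les\sum_NN^{3/2}N^{\kappa-2}\les1$.
\end{proof}

\subsection{Proof of Theorem \ref{scat}}\label{secscat}

By Theorem \ref{gwp} and Lemma \ref{Kt}, Proposition \ref{tilde} applies. We use only its conclusions.

The support of $\tilde f$ is bounded in both variables, so $\tilde\rho$ is bounded. Then (\ref{pc}) and (\ref{conv}) give the stated bounds on $\rho$, $\|\phi\|_\infty$, $Q$ and $E$. Estimate (\ref{weight}), applied to $\tp$, gives $\|\jb q^2\tp\|_2\les1$ and $\|\jb q\nabla\tp\|_2\les s^{-\kappa/2}$. Under (\ref{pc}), $\nabla_x$ becomes $s\nabla_q+iq$, so $\phi$ is bounded in $H^2$. The same weighted bound, and the bound on the support of $\tilde f$, show that a fixed part of each mass stays in $|x|\les\jb t$. This proves that the rates are optimal.

The map (\ref{pc}) sends free solutions to free solutions. Consequently,
$$e^{-it\Delta/2}\phi(t)=e^{i|x|^2/2}e^{-i\sigma\Delta/2}\tp(\sigma).$$
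Since $\|\cL\tp\|_2\les s^{\alpha-2}$, the right side converges in $L^2$ at the rate $s^{\alpha-1}$. The limit $\phi_+$ belongs to $H^2$ because $\phi$ is bounded there.

Finally, $\tilde E\in L^1([0,1];L^\infty\cap W^{1,1}_{loc})$. By the DiPerna-Lions theorem, $\tilde f(\sigma)$ converges in $L^p$, as $\sigma\to1$, to a function $\tilde f(1)$ equimeasurable with $f_0$. We have
$$f(t,x+tv,v)=\tilde f(\sigma,sx+\sigma v,v-x).$$
The linear change of variables on the right has determinant one and converges as $\sigma\to1$. So we may take $f_+(x,v)=\tilde f(1,v,v-x)$. \qed

\subsection{Proof of Theorem \ref{dich}}

\textbf{a. The threshold.} Let $1/p=(5-\alpha)/3$. By Lemma \ref{mom} and interpolation, $\|\rho\|_p\les K^{(\alpha-2)/2}$. Moreover, $\|V_\alpha*n\|_{p'}\les K$. This follows from Hardy's inequality if $\alpha=2$, and from the Sobolev and Hardy-Littlewood-Sobolev inequalities otherwise. Hence $C_*<\infty$.

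Let $\alpha>2$. By (\ref{GN}), $\cE\geq K-C_*K^{\alpha/2}$, and the right side attains its maximum $\cE_*$ at $K=K_*$. Suppose that $\cE<\cE_*$. By continuity, either $K(t)\leq K_1<K_*$ for all $t$, or $K(t)>K_*$ for all $t$.

The transformed solution satisfies (\ref{GN}) with the same constant, and $D=s^\alpha\tilde D$. Together with (\ref{work}), this gives
\begin{equation}\label{att}
D\leq C_*\min(K,s^2\tilde K)^{\alpha/2},\qquad\tilde\cE=\tilde K-s^{-2}D,\qquad\tilde\cE'=(\alpha-2)s^{-3}D.
\end{equation}

\textbf{b. Scattering.} Suppose that $\alpha>2$ and $K\leq K_1$. Then $T_*=\infty$ by Theorem \ref{gwp}. With $\theta=(K_1/K_*)^{\alpha/2-1}<1$, (\ref{att}) gives $D\leq(2\theta/\alpha)s^2\tilde K$. Therefore
$$\tilde\cE\geq\Big(1-\frac{2\theta}\alpha\Big)\tilde K,\qquad\tilde\cE'\leq\frac{2\theta(\alpha-2)}{\alpha-2\theta}\,\frac{\tilde\cE}s=(2-\eta)\frac{\tilde\cE}s,$$
where $\eta>0$ because $\theta<1$. Thus $s^2\tilde K\les s^\eta$. Inserting this into (\ref{att}) gives
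$$\tilde\cE'\les s^{-1+\eta(\alpha/2-1)}\tilde\cE,$$
so $\tilde K$ is bounded. If instead $\alpha=2$ and $C_*<1$, then $\cE$ and $\tilde\cE$ are both conserved, and they control $K$ and $\tilde K$. In either case, Proposition \ref{tilde} and Section \ref{secscat} apply.\\

\textbf{c. Collapse.} We use the virial argument of Glassey \cite{Gl}. Let $\mathcal I=\frac12\int|x|^2(\rho+n)\,dx$. Expanding $\tilde K$ in the original variables gives
$$\tilde\cE=\mathcal I-(1+t)\frac{d\mathcal I}{dt}+(1+t)^2\cE.$$
Differentiating in $t$ and using (\ref{att}), we obtain
$$\frac{d^2\mathcal I}{dt^2}=2\cE-(\alpha-2)D=\alpha\cE-(\alpha-2)K.$$
If $\alpha>2$ and $K>K_*$, the right side is at most $\alpha(\cE-\cE_*)<0$. If $\alpha=2$ and $\cE<0$, it equals $2\cE<0$. Since $\mathcal I\geq0$, we must have $T_*<\infty$. The kinetic energy is then unbounded by Theorem \ref{gwp}. \qed

\begin{thebibliography}{99}
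\bibitem{BN} C. Bardos and A. Nouri, A Vlasov equation with Dirac potential used in fusion plasmas, \emph{J. Math. Phys.} 53 (2012).
\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds, \emph{Amer. J. Math.} 126 (2004).
\bibitem{CMP} E. C\'ardenas, J. K. Miller and N. Pavlovi\'c, On the effective dynamics of Bose-Fermi mixtures, arXiv:2309.04638.
\bibitem{Cav1} K. Cavanagh, Global existence and time decay for the Vlasov-Hartree system, arXiv:2607.04444.
\bibitem{Cav2} K. Cavanagh, Modified scattering for semiclassical Bose-Fermi mixtures, arXiv:2609.06143.
\bibitem{CJ} Y.-P. Choi and I.-J. Jeong, Well-posedness and singularity formation for Vlasov-Riesz system, arXiv:2201.12988.
\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989).
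\bibitem{FOPW} P. Flynn, Z. Ouyang, B. Pausader and K. Widmayer, Scattering map for the Vlasov-Poisson system, arXiv:2101.01390.
\bibitem{Gl} R. T. Glassey, On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations, \emph{J. Math. Phys.} 18 (1977).
\bibitem{HKN} D. Han-Kwan and T. T. Nguyen, Ill-posedness of the hydrostatic Euler and singular Vlasov equations, arXiv:1507.01813.
\bibitem{HT} N. Hayashi and Y. Tsutsumi, Scattering theory for Hartree type equations, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 46 (1987).
\bibitem{HR} J. Holmer and S. Roudenko, A sharp condition for scattering of the radial 3D cubic nonlinear Schr\"odinger equation, \emph{Comm. Math. Phys.} 282 (2008).
\bibitem{HX1} W. Huang and M. Xie, Long-time dynamics of Vlasov-Hartree systems across the Coulomb threshold, arXiv:2608.04402.
\bibitem{HX2} W. Huang and M. Xie, A common structure for modified scattering: Vlasov-Riesz, Hartree, and their coupling, arXiv:2610.02643.
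\bibitem{Kat} E. Katriadakis, Global well-posedness for the four-dimensional repulsive Vlasov-Poisson system and for Vlasov-Riesz equations, arXiv:2609.09512.
\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998).
\bibitem{LP} P.-L. Lions and B. Perthame, Propagation of moments and regularity for the 3-dimensional Vlasov-Poisson system, \emph{Invent. Math.} 105 (1991).
\bibitem{Loe} G. Loeper, Uniqueness of the solution to the Vlasov-Poisson system with bounded density, \emph{J. Math. Pures Appl.} 86 (2006).
\bibitem{MYS} T. Maruyama, H. Yabu and T. Suzuki, Monopole oscillations and dampings in boson and fermion mixture in the time-dependent Gross-Pitaevskii and Vlasov equations, arXiv:cond-mat/0505357.
\bibitem{Mod} G. Modugno et al., Collapse of a degenerate Fermi gas, \emph{Science} 297 (2002).
\bibitem{Pal} C. Pallard, Moment propagation for weak solutions to the Vlasov-Poisson system, \emph{Comm. Partial Differential Equations} 37 (2012).
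\bibitem{Pf} K. Pfaffelmoser, Global classical solutions of the Vlasov-Poisson system in three dimensions for general initial data, \emph{J. Differential Equations} 95 (1992).
\bibitem{Sch} J. Schaeffer, Global existence of smooth solutions to the Vlasov-Poisson system in three dimensions, \emph{Comm. Partial Differential Equations} 16 (1991).
\bibitem{Sha} J. Shatah, Normal forms and quadratic nonlinear Klein-Gordon equations, \emph{Comm. Pure Appl. Math.} 38 (1985).
\bibitem{TY} Y. Tsutsumi and K. Yajima, The asymptotic behavior of nonlinear Schr\"odinger equations, \emph{Bull. Amer. Math. Soc.} 11 (1984).
\bibitem{Wang} Z. Wang, Uniform velocity support for the repulsive Vlasov-Poisson system, arXiv:2611.30914.
\bibitem{Wei} M. I. Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates, \emph{Comm. Math. Phys.} 87 (1983).
\bibitem{Xie} M. Xie, Modified scattering for the 3D Hartree equation with singular external potentials, arXiv:2610.32939.
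\end{thebibliography}

\end{document}
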